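\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\DD}{{\mathrm D}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\HHH}{{\boldsymbol H}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\eeta}{{\boldsymbol\eta}}
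\newcommand{\PPsi}{{\boldsymbol\Psi}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Large deviations for the Navier--Stokes system with sparse unbounded random kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Navier--Stokes system in a bounded domain, perturbed by unbounded random kicks. Jak\v si\'c, Nersesyan, Pillet and Shirikyan proved the large deviation principle for this model when the kicks act on every direction of the phase space. We show that it is enough to force the Stokes modes in a sequence of frequency shells of logarithmic width. The shells may be arbitrarily sparse and may start arbitrarily high, so the forced modes may have density zero and miss all the determining modes. We obtain the uniqueness of the stationary measure and the level-3 large deviation principle, with the Donsker--Varadhan entropy as rate function. For the stationary solution we also treat the time-averaged energy, which lies outside the range of growth allowed before. An example shows that, in the abstract framework of the earlier work, not even one mode can be left unforced.
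\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{s0}
The subject of this paper is the large deviation principle (LDP) of Donsker--Varadhan type for the Navier--Stokes system perturbed by unbounded random kicks. Jak\v si\'c, Nersesyan, Pillet and Shirikyan~\cite{JNPS18} proved it when the kicks act on every direction of the phase space. For mixing, finitely many directions are enough. Rare events, however, involve solutions of arbitrarily large energy, and one has no bound on the number of their unstable directions. We show that the nonlinear term can take the place of the noise in almost all directions.

Let $D\subset\R^2$ be a bounded connected domain with $C^2$ boundary, and let~$H$ be the space of divergence-free fields in $L^2(D,\R^2)$ tangent to~$\p D$, with the $L^2$ norm~$\|\cdot\|$. We study the problem
\begin{equation}\label{0.1}
\dot u+\lag u,\nabla\rag u-\nu\Delta u+\nabla p=h+\sum_{k=1}^\infty\eta_k\,\delta(t-k),\quad\diver u=0,\quad u\bigr|_{\p D}=0,
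\end{equation}
where $\nu>0$ and $h\in H$ are arbitrary and~$\eta_k$ are i.i.d.\ random variables in~$H$. The values $u_k=u(k)$ of the right-continuous solutions form a Markov process, whose law for an initial distribution~$\lambda$ is denoted by~$\IP_\lambda$. Let~$e_j$ be the eigenfunctions of the Stokes operator and~$\alpha_j$ its eigenvalues. Given $f:H\to\R$, we put
$$
\bar f_k=\frac1k\sum_{n=0}^{k-1}f(u_n).
$$
We say that~$\bar f_k$ satisfies the LDP under~$\IP_\lambda$ with a rate function~$I_f$ if, for any Borel set $\Gamma\subset\R$ with interior~$\dot\Gamma$ and closure~$\overline\Gamma$,
$$
-\inf_{\dot\Gamma}I_f\le\liminf_{k\to\infty}\frac1k\log\IP_\lambda\{\bar f_k\in\Gamma\}\le\limsup_{k\to\infty}\frac1k\log\IP_\lambda\{\bar f_k\in\Gamma\}\le-\inf_{\overline\Gamma}I_f .
$$
A rate function is {\it good\/} if its level sets are compact. Our results are stated in Section~\ref{s1.2}; for Gaussian kicks they imply the following.

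\begin{mtheorem}
Let the law of~$\eta_k$ be a centred Gaussian measure on~$H$. Suppose there are a number $\gamma>1$ and a sequence $\kappa_n\to\infty$ such that its support contains every eigenfunction~$e_j$ with
\begin{equation}\label{0.2}
\kappa_n\le\sqrt{\alpha_j}\le\kappa_n+(\log\kappa_n)^\gamma\quad\mbox{for some $n\ge1$}.
\end{equation}
Then the process has a unique stationary measure~$\mu$, and the following holds.
\begin{itemize}
\item[\rm(i)]
Let $f:H\to\R$ be continuous, bounded on balls, and $o(\|v\|^2)$ at infinity. There is a good convex rate function~$I_f$, vanishing only at $\int f\,\dd\mu$, with which~$\bar f_k$ satisfies the LDP under~$\IP_\lambda$ whenever $\int e^{\delta\|v\|^2}\lambda(\dd v)<\infty$ for some $\delta>0$.
\item[\rm(ii)]
Let $f(v)=\|v\|^2$. There is a good convex rate function with which~$\bar f_k$ satisfies the LDP for the stationary solution and for $\mu$-almost every deterministic initial state.
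\end{itemize}
\end{mtheorem}

The Main Theorem of~\cite{JNPS18} is assertion~(i) for Gaussian laws that have full support and are concentrated on the Sobolev space~$H^2$. Here the sequence~$\kappa_n$ may start as high and grow as fast as one wishes. If $\kappa_{n+1}\ge2\kappa_n$, then by Weyl's law for the Stokes operator~\cite{Met78} the modes~\eqref{0.2} have {\it density zero}. Assertion~(ii) is not covered by~\cite{JNPS18} even when all modes are forced. We also prove the level-3 LDP, identify its rate function with the Donsker--Varadhan entropy, and allow non-Gaussian kicks.

The statement one would like best is the LDP for kicks acting on finitely many modes, that is, under the hypotheses of the mixing theorem in~\cite{JNPS18}. In the abstract framework of that paper this statement is false, even if a single mode is left unforced (Section~\ref{s1.3}). For the Navier--Stokes system we neither prove nor disprove it, since our argument needs forced directions of arbitrarily high frequency. We also do not know whether~(ii) holds for every initial state.

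Let us recall the related results. The general theory is due to Donsker and Varadhan; see~\cite{DV83,DZ98}. For the Navier--Stokes system with non-degenerate noise, the LDP was proved in~\cite{Gou07} for rough white noise, in~\cite{JNPS15} for bounded kicks, and in~\cite{Ner19,Zha25} for smooth white noise; the paper~\cite{Zha25} contains the level-3 result and the entropy formula. Degenerate white noise on the torus is treated in~\cite{NPX23}, where it is essential that the noise acts continuously in time. Degenerate {\it bounded\/} noise is treated in~\cite{JNPS21,CX25}. Closest to our setting, Chen and Xiang~\cite{CX25} prove the LDP for~\eqref{0.1} with $h=0$ and bounded kicks acting on sufficiently many low modes, for initial data in the compact support of the stationary measure. Ergodicity for white noise acting on all but finitely many modes was studied in~\cite{EH01,RX11}. We know of no earlier LDP for~\eqref{0.1} with degenerate unbounded kicks.

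The proof uses neither Kifer's criterion nor the uniform Feller property, on which~\cite{JNPS18} relies. Its starting point is that a wave packet of frequency~$\kappa$ and amplitude~$\kappa$ dies out in a time of order~$\kappa^{-2}$ and leaves behind a low-frequency field of order one, produced by its Reynolds stress. This transfer is well known from the study of norm inflation and non-uniqueness~\cite{BP08,CP25,Pal25}, and it is related to the oscillating controls of~\cite{AS05}. It gives irreducibility at once. The main step (Theorem~\ref{t1.4}) is to deduce from it that the linearised equation can be stabilised along {\it every\/} stationary process of finite entropy. We show that a failure of stabilisation over~$N$ steps confines one kick to a set of superexponentially small probability, which no such process can charge. Stabilisation then yields a coupling, in the spirit of~\cite{HM06,Shi15,KNS20}; finite-rank shifts depending on a whole block of the noise appear also in~\cite{LLL26}. The coupling allows us to glue pieces of trajectories at a bounded cost, and the lower bound follows from the classical entropy inequality.

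\medskip
Section~\ref{s1} contains the abstract results and the counterexample. They are applied to~\eqref{0.1} in Section~\ref{s2}. The coupling is constructed in Section~\ref{s3}, the LDP is proved in Section~\ref{s4}, and the stabilisation theorem in Section~\ref{s5}. Routine estimates are collected in the appendix.

\subsection*{Notation}
For a Polish space~$X$, we write $\PP(X)$ for the probability measures on~$X$ with the weak topology, and $\lag f,\mu\rag$ for the integral of~$f$ against~$\mu$. The closed ball in~$H$ of radius~$R$ centred at zero is~$B_H(R)$. The letter~$C$ denotes inessential constants. The relative entropy is denoted by $\Ent(\mu|\mu')$. We shall use the inequality
\begin{equation}\label{0.3}
\lag g,\mu\rag\le\Ent(\mu|\mu')+\log\lag e^g,\mu'\rag,
\end{equation}
valid for~$g$ bounded below, and its consequence for a partition $B_1,\dots,B_m$:
\begin{equation}\label{0.4}
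\sum_{i=1}^m\mu(B_i)\log\frac1{\mu'(B_i)}\le\Ent(\mu|\mu')+\log m .
\end{equation}
The {\it maximal inequality\/} says that, for a stationary sequence $Y_j\ge0$, the probability that $Y_0+\dots+Y_{j-1}>aj$ for some $j\ge1$ is at most $a^{-1}\E Y_0$.

\section{Main results}
\label{s1}
\subsection{Description of the model}
\label{s1.1}
Let~$H$ be a separable Hilbert space and $S:H\to H$ a mapping. We consider the system
\begin{equation}\label{1.1}
u_k=S(u_{k-1})+\eta_k,\quad k\ge1,
\end{equation}
where~$\eta_k$ are independent and have a common law~$\ell$. Let $P(u,\cdot)$ be its transition function. We regard~$\IP_u$ and~$\IP_\lambda$ as measures on $\HHH=H^{\Z_+}$ and denote by~$\tau$ the shift on~$\HHH$. The {\it kicks\/} of an arbitrary sequence $\uu=(u_k)\in\HHH$ are the vectors~$\eta_k$ defined by~\eqref{1.1}. We impose four conditions.

\medskip
{\bf (A) Dissipativity.}
{\sl There are $q\in(0,1)$ and a continuous function $\varPhi:H\to[1,\infty)$, bounded on balls and with bounded level sets, such that
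\begin{align*}
\varPhi(S(u)+v)&\le q\,\varPhi(u)+C\varPhi(v)&&\mbox{for $u,v\in H$},\\
\varPhi(u+v)&\le C\varPhi(u)&&\mbox{for $u\in H$, $\|v\|\le1$}.
\end{align*}}

{\bf (B) Regularity.}
{\sl The mapping~$S$ is of class~$C^2$, takes bounded sets to relatively compact ones, and satisfies
\begin{equation}\label{1.2}
\|S(u)-S(v)\|+\|\DD S(u)-\DD S(v)\|\le e^{\varPhi(u)+\varPhi(v)}\|u-v\|.
\end{equation}}
In particular, $\DD S(u)$ is a compact operator of norm at most~$e^{2\varPhi(u)}$.

\medskip
{\bf (C) Structure of the noise.}
{\sl We have $\lag e^{\delta_0\varPhi},\ell\rag<\infty$ for some $\delta_0>0$. There are a vector subspace $E_0\subset H$ and a function $\rho:E_0\times H\to(0,\infty)$, with $\rho(0,\cdot)=1$, such that
\begin{equation}\label{1.3}
\int_Hg(\eta+e)\,\rho(e,\eta)\,\ell(\dd\eta)=\lag g,\ell\rag\quad\mbox{for $e\in E_0$ and Borel $g\ge0$}.
\end{equation}
For any finite-dimensional subspace $X\subset E_0$, the function~$\rho$ is locally Lipschitz on $X\times H$.}

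\smallskip
We denote by~$E$ the closure of~$E_0$. For a centred Gaussian measure with covariance~$\mathsf K$, one takes for~$E_0$ the span of the eigenvectors of~$\mathsf K$ with non-zero eigenvalues and
$$
\rho(e,\eta)=\exp\bigl(-\lag\mathsf K^{-1}e,\eta\rag-\tfrac12\lag\mathsf K^{-1}e,e\rag\bigr);
$$
then $E=\supp\ell$. Similarly, let $\eta_k=\sum_jb_j\xi_{jk}g_j$, where~$\{g_j\}$ is an orthonormal basis and~$\xi_{jk}$ are independent with positive~$C^1$ densities, as in~\cite{JNPS18}. Then one takes for~$E_0$ the span of those~$g_j$ for which $b_j\ne0$.

We say that a vector $v\in H$ is {\it generated\/} by the noise if there is a sequence $w_n\in E_0$ such that, for all $u,w\in H$,
\begin{equation}\label{1.4}
\begin{aligned}
S(u+w_n)&\to S(u+v),&\DD S(u)w_n&\to0,\\
\DD^2S(u)[w_n,w_n]&\to2\,\DD S(u)v,\qquad&\DD^2S(u)[w_n,w]&\to0.
\end{aligned}
\end{equation}
One should think of~$S(u+sw_n)$ as converging to $S(u+s^2v)$.

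\medskip
{\bf (D) Non-degeneracy.}
{\sl The finite sums of generated vectors and vectors of~$E$ are dense in~$H$.}

\smallskip
This condition is void if $E=H$.

\subsection{Large deviations}
\label{s1.2}
For $Q\in\PP(\HHH)$, let~$Q^{(m)}$ be the law of $(u_0,\dots,u_m)$. The {\it Donsker--Varadhan entropy\/} is
$$
I(Q)=\sup_{m\ge1}\Ent\bigl(Q^{(m)}\,\big|\,Q^{(m-1)}\otimes P\bigr)
$$
if~$Q$ is shift-invariant, and $I(Q)=+\infty$ otherwise. If~$\sigma$ is the law of~$u_0$ under~$Q$, the chain rule gives
\begin{equation}\label{1.5}
\Ent\bigl(Q^{(k)}\,\big|\,\IP_\sigma^{(k)}\bigr)\le k\,I(Q),\quad k\ge1.
\end{equation}
We introduce the occupation measures and the classes of initial laws
$$
\zeta_k=\frac1k\sum_{n=0}^{k-1}\delta_{\tau^n\uu},\qquad\Lambda(\delta,M)=\bigl\{\lambda\in\PP(H):\lag e^{\delta\varPhi},\lambda\rag\le M\bigr\}.
$$
Only non-empty classes are considered.

\begin{theorem}\label{t1.1}
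Let Conditions~{\rm(A)--(D)} hold. Then~\eqref{1.1} has a unique stationary measure~$\mu$, and~$I$ is a good convex rate function vanishing only at~$\IP_\mu$. For any $\delta,M>0$, any closed set~$F$ and any open set~$G$ in~$\PP(\HHH)$, we have
\begin{align}
\limsup_{k\to\infty}\frac1k\log\sup_{\lambda\in\Lambda(\delta,M)}\IP_\lambda\{\zeta_k\in F\}&\le-\inf_FI,\label{1.6}\\
\liminf_{k\to\infty}\frac1k\log\inf_{\lambda\in\Lambda(\delta,M)}\IP_\lambda\{\zeta_k\in G\}&\ge-\inf_GI.\label{1.7}
\end{align}
\end{theorem}

The uniform LDP for the occupation measures of $(u_n,\dots,u_{n+l})$ follows by contraction. We regard functions on~$H$ as functions of~$u_0$ on~$\HHH$. If $|f|\le C\varPhi$, then $\lag f,Q\rag$ is well defined when $I(Q)<\infty$ (Lemma~\ref{l6.1}), and we put
$$
J_f(y)=\inf\bigl\{I(Q):I(Q)<\infty,\ \lag f,Q\rag=y\bigr\},\quad y\in\R.
$$
Let~$I_f$ be the lower semicontinuous envelope of~$J_f$.

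\begin{corollary}\label{c1.2}
Let~{\rm(A)--(D)} hold, and let $f:H\to\R$ be continuous, bounded on balls, and such that $f/\varPhi\to0$ at infinity. Then~$\bar f_k$ satisfies the LDP, uniformly in $\lambda\in\Lambda(\delta,M)$, with the good convex rate function $I_f=J_f$, which vanishes only at~$\lag f,\mu\rag$.
\end{corollary}

Observables of critical growth are not covered by the contraction principle, since a single large kick changes their average by a quantity of order one at an exponential cost.

\begin{theorem}\label{t1.3}
Let~{\rm(A)--(D)} hold, and let $f:H\to\R$ be bounded below and such that
\begin{equation}\label{1.8}
|f(u)|\le C\varPhi(u),\qquad|f(u+v)-f(u)|\le C\varPhi(u)\|v\|\quad\mbox{for $\|v\|\le1$}.
\end{equation}
Then~$\bar f_k$ satisfies the LDP with the good convex rate function~$I_f$, under~$\IP_\mu$ and under~$\IP_u$ for $\mu$-almost every~$u$. The lower bound, and the upper bound for closed subsets of $(-\infty,\lag f,\mu\rag]$, hold uniformly in $\lambda\in\Lambda(\delta,M)$.
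\end{theorem}

Since we require $S\in C^2$, our abstract setting does not formally contain that of~\cite{JNPS18}, where~$S$ is only locally Lipschitz. The results on the Navier--Stokes system obtained there correspond to the case $E=H$.

\subsection{A counterexample}
\label{s1.3}
We show that the hypothesis ``$b_j\ne0$ for all~$j$'' in the abstract LDP of~\cite[Theorem~1.3]{JNPS18}\footnote{We refer to the main theorem on large deviations in Section~1.3 of arXiv:1410.6188.} cannot be relaxed, even by one mode of arbitrarily high index. Let~$\{g_j\}$ be an orthonormal basis of~$H$, let $u^j=\lag u,g_j\rag$, and put
$$
S(u)=\sum_{j\ge2}c_j(u^1)\,\chi(u^j)\,g_j,\qquad c_j(x)=\min\bigl(1,e^{|x|-j}\bigr),
$$
where $\chi(y)=\max(-1,\min(y,1))$. Then $S(0)=0$ and $\|S(u)\|^2\le|u^1|+2$. The projection of $S(u)-S(v)$ to the modes $j>N$ has norm at most $e^{-N}e^{|u^1|+|v^1|}\|u-v\|$. Let $\eta_k=\sum_jb_j\xi_{jk}g_j$, with independent standard normal~$\xi_{jk}$. Fix $J\ge2$, and take $b_J=0$ and $b_j=e^{-2j}$ for $j\ne J$.

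All the other hypotheses of~\cite{JNPS18} hold, with $\varPhi=1+\|u\|^2$, $\mathfrak p=|u^1|$ and $\gamma_N=e^N$ in the notation of that paper. The system is exponentially mixing: from the second step on, the distance between two trajectories with the same kicks is multiplied by at most $c_2(\eta_{k-1}^1)$, and $\E\,c_2(\eta_1^1)<1$.

Now take $f(u)=\chi(u^J)$. If $u_0=0$, then $\bar f_k=0$ for all~$k$. If $u_0=Jg_1+g_J$, then $\bar f_k=1$ with probability at least~$p^k$, where $p=\IP\{|\eta_1^1|\ge J\}>0$. No rate function can serve both initial states. Thus a result for degenerate kicks has to use some property of the nonlinearity, such as~(D).

\subsection{Scheme of the proof}
\label{s1.4}
The upper bound uses only~(A)--(C). For the lower bound, the system has to follow a typical trajectory of a measure~$Q$ with $I(Q)<\infty$, although it starts from a different point. Write $S_n(u,\eeta)$ for the value~$u_n$ of the trajectory with $u_0=u$ and kicks $\eeta=(\eta_1,\dots,\eta_n)$. Given $K>0$, let $\OO(n,K)$ be the set of $(u,\eeta)\in H\times H^n$ for which there is a bounded finite-rank operator $\sR:H\to H^n$, with range in~$E_0^n$, such that
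\begin{equation}\label{1.9}
\bigl\|\DD_uS_n(u,\eeta)+\DD_\eeta S_n(u,\eeta)\,\sR\bigr\|<e^{-Kn}.
\end{equation}
This set is open. On it, a small error in the initial state can be damped by shifting the kicks in the forced directions.

\begin{theorem}\label{t1.4}
Let~{\rm(A)--(D)} hold and let $I(Q)<\infty$. Then, for any $K>0$,
$$
Q\bigl\{(u_0,\eta_1,\dots,\eta_n)\in\OO(n,K)\bigr\}\to1\quad\mbox{as $n\to\infty$}.
$$
\end{theorem}

This theorem is proved in Section~\ref{s5} and is taken for granted in Sections~\ref{s3} and~\ref{s4}. The fact that~$K$ is arbitrary is used in Theorem~\ref{t1.3}: a stretch of length~$\e k$ is then enough to gain the precision needed to reproduce an excursion with energy of order~$k$.

\section{Applications}
\label{s2}
\subsection{Navier--Stokes system}
Let $V=H\cap H_0^1$, let~$\Pi$ be the Leray projection, and let $L=-\Pi\Delta$ and $B(u,v)=\Pi\lag u,\nabla\rag v$. Denote by~$S_t$ the flow of the equation
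$$
\dot u+\nu Lu+B(u,u)=h,
$$
and put $S=S_1$. Then~\eqref{0.1} takes the form~\eqref{1.1}.

\begin{proposition}\label{p2.1}
Conditions~{\rm(A)} and~{\rm(B)} hold with $\varPhi(u)=C_0(1+\|u\|^2)$, if~$C_0$ is large enough.
\end{proposition}

\begin{proof}
The energy inequality gives $\|S(u)\|\le e^{-\nu\alpha_1}\|u\|+C$, whence~(A). By Lemma~\ref{l6.2} with $y=0$, the mapping~$S$ is smooth and its first two derivatives are bounded by $\exp(C(1+\|u\|^2))$. This gives~\eqref{1.2}. Compactness follows from the last assertion of that lemma.
\end{proof}

\subsection{Wave packets}
For real $a\in C_0^\infty(D)$ and $\xi\in\R^2$, put
$$
W(a,\xi)=\nabla^\perp\bigl(a\cos(\xi\cdot x)\bigr)=-\xi^\perp a\sin(\xi\cdot x)+\cos(\xi\cdot x)\,\nabla^\perp a .
$$
Let~$\theta$ be a unit vector. We call the pair $(a,\theta)$ {\it admissible\/} if there is a sequence~$\xi_n$ such that
$$
|\xi_n|\to\infty,\qquad\xi_n/|\xi_n|\to\theta,\qquad\dist\bigl(W(a,\xi_n),E\bigr)\to0 .
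$$

\begin{proposition}\label{p2.2}
If $(a,\theta)$ is admissible, then the vector
$$
v=v(a,\theta)=-\frac1{4\nu}\,\Pi\diver\bigl(a^2\,\theta^\perp\otimes\theta^\perp\bigr)
$$
is generated by the noise.
\end{proposition}

\begin{proof}
{\it Step~1: Decomposition of the solution\/}.
Write $\kappa=|\xi_n|$ and $W=W(a,\xi_n)$, and choose $w_n=W+\epsilon_n\in E_0$ with $\|\epsilon_n\|\to0$. Since~$W$ is compactly supported and divergence-free, $LW=-\Delta W$, so that
$$
(L-\kappa^2)W=\nabla^\perp\bigl(2\,\xi_n\cdot\nabla a\,\sin(\xi_n\cdot x)-\Delta a\,\cos(\xi_n\cdot x)\bigr).
$$
The derivative in the direction~$\xi_n^\perp$ does not act on the phase. Hence
$$
\|W\|_{L^\infty}\le C\kappa,\qquad\|(L-\kappa^2)W\|+\|B(W,W)\|\le C\kappa^2 .
$$
Testing against smooth compactly supported divergence-free fields, and using the relation $\kappa^{-2}W\otimes W\rightharpoonup\frac12a^2\theta^\perp\otimes\theta^\perp$, we obtain the weak limits in~$H$
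\begin{equation}\label{2.1}
\kappa^{-2}(L-\kappa^2)W\rightharpoonup0,\qquad\kappa^{-2}B(W,W)\rightharpoonup-2\nu v .
\end{equation}
Put $y_n(t)=e^{-\nu\kappa^2t}W$ and let $|s|\le1$. In the notation of Lemma~\ref{l6.2},
\begin{gather}
S_t(u+sw_n)=sy_n(t)+r_n(t),\qquad r_n=\RR(u+s\epsilon_n,\,sy_n,\,h+g_n),\label{2.2}\\
g_n=-s\nu(L-\kappa^2)y_n-s^2B(y_n,y_n).\notag
\end{gather}
The functions~$y_n$ are bounded in $L^2(0,1;L^\infty)$, and the two coefficients of~$g_n$ are bounded in $L^1(0,1;H)$. Therefore~$r_n$ is bounded in $C([0,1],H)$.

\smallskip
{\it Step~2: Passage to the limit\/}.
Let $t_n=1/\kappa$. By~\eqref{2.1}, we have $\int_0^{t_n}g_n\,\dd t\rightharpoonup s^2v$. If~$\varphi$ is a test field as above, the equation for~$r_n$ gives
$$
\Bigl|\Bigl\lag r_n(t_n)-u-\int_0^{t_n}g_n\,\dd t,\,\varphi\Bigr\rag\Bigr|\le C_\varphi\Bigl(\|\epsilon_n\|+t_n+\int_0^1\|y_n\|\,\dd t\Bigr)\to0 .
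$$
Thus $r_n(t_n)\rightharpoonup u+s^2v$. On the interval $[t_n,1]$, the norms of~$y_n$ and~$g_n$ in the above spaces tend to zero. Since~$\RR$ is Lipschitz on bounded sets, it follows that $r_n(1)-S_{1-t_n}(r_n(t_n))\to0$. The last assertion of Lemma~\ref{l6.2} now gives
\begin{equation}\label{2.3}
S(u+sw_n)\to S(u+s^2v)\quad\mbox{for $u\in H$, $|s|\le1$}.
\end{equation}

{\it Step~3: Derivatives\/}.
Fix $u,w\in H$. By~\eqref{2.2} and Lemma~\ref{l6.2}, the functions $(s,s')\mapsto S(u+s'w+sw_n)$ are bounded in $C^3([-1,1]^2,H)$. By~\eqref{2.3}, they converge pointwise to $S(u+s'w+s^2v)$. Comparison with finite differences shows that their derivatives of order at most two converge at the origin. This is~\eqref{1.4}.
\end{proof}

We call~$E$ {\it rich\/} if there is a non-zero $a_0\in C_0^\infty(\R^2)$ with the following property. Among the triples $(x,r,\theta)$ for which $a=a_0((\cdot-x)/r)$ is supported in~$D$, those with $(a,\theta)$ admissible are dense. A {\it rigid motion\/} is a field $b+cx^\perp$ with $b\in\R^2$ and $c\in\R$. A non-zero rigid motion can be tangent to~$\p D$ only if~$D$ is a disc or an annulus bounded by concentric circles.

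\begin{proposition}\label{p2.3}
If~$E$ is rich and its orthogonal complement in~$H$ contains no non-zero rigid motion, then~{\rm(D)} holds.
\end{proposition}

\begin{proof}
Admissibility is preserved when~$a$ is multiplied by a constant. So the finite sums of vectors of~$E$ and of vectors $v(a,\theta)$ with $(a,\theta)$ admissible form a convex cone. If it is not dense, there is a non-zero $\phi\in H$, orthogonal to~$E$, such that $\lag\phi,v(a,\theta)\rag\le0$ for all admissible pairs. By continuity, this inequality holds for all triples $(x,r,\theta)$ as above.

Now $4\nu\lag\phi,v(a,\theta)\rag$ is the value on~$a^2$ of the distribution $\sigma_\theta=\theta^\perp\cdot\lag\theta^\perp,\nabla\rag\phi$. Letting $r\to0$, we see that $\sigma_\theta\le0$ for all~$\theta$. Since $\sigma_\theta+\sigma_{\theta^\perp}=\diver\phi=0$, all the~$\sigma_\theta$ vanish. Thus the symmetric gradient of~$\phi$ is zero, and~$\phi$ is a rigid motion. This contradicts the hypothesis.
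\end{proof}

\subsection{Examples and proof of the Main Theorem}
\begin{proposition}\label{p2.4}
If~$E$ contains the eigenfunctions~\eqref{0.2}, then~{\rm(D)} holds.
\end{proposition}

\begin{proof}
Fix $s\in(1,\gamma)$ and a non-zero compactly supported function~$a_0$ of Gevrey class~$s$. Its translates and dilates satisfy $|\p^\alpha a|\le C^{|\alpha|+1}|\alpha|^{s|\alpha|}$. Take such a function supported in~$D$ and a unit vector~$\theta$. Put
$$
\kappa=\kappa_n+\tfrac12(\log\kappa_n)^\gamma,\qquad\xi=\kappa\theta,\qquad k=\lceil\log\kappa\rceil .
$$
We have
$$
(L-\kappa^2)^kW(a,\xi)=\nabla^\perp\operatorname{Re}\bigl(e^{i\xi\cdot x}(-2i\xi\cdot\nabla-\Delta)^ka\bigr).
$$
At most $2k+1$ derivatives fall on~$a$, and $(2k+1)^s\le\kappa$ for large~$n$. So the norm of this field does not exceed $\kappa(C\kappa k^s)^k$. The eigenvalues outside the $n$-th shell satisfy $|\alpha_j-\kappa^2|\ge\frac12\kappa(\log\kappa_n)^\gamma$. Hence
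$$
\dist\bigl(W(a,\xi),E\bigr)\le\kappa\bigl(C(\log\kappa)^{s-\gamma}\bigr)^k\to0,
$$
and~$E$ is rich. The condition on rigid motions is checked in Lemma~\ref{l6.3}.
\end{proof}

The Main Theorem follows. Indeed, (A), (B) and~(D) hold by Propositions~\ref{p2.1} and~\ref{p2.4}, and the moment in~(C) is finite by Fernique's theorem. It remains to apply Theorem~\ref{t1.1}, Corollary~\ref{c1.2} and Theorem~\ref{t1.3}.

Here are two more rich subspaces. They satisfy~(D) whenever~$D$ is neither a disc nor an annulus.

\smallskip
{\it Subspaces of finite codimension\/}.
Let $\phi_1,\dots,\phi_m\in H$ span~$E^\perp$. Then
$$
\dist\bigl(W(a,\xi),E\bigr)\le C|\xi|\sum_i\bigl|\widehat{a\phi_i}(\xi)\bigr|+o(1)\quad\mbox{as $|\xi|\to\infty$}.
$$
The Fourier transforms belong to~$L^2(\R^2)$, while $|\xi|^{-2}$ is not integrable at infinity in any open cone. So every pair $(a,\theta)$ is admissible.

\smallskip
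{\it One direction per scale\/}.
List a countable dense set of triples $(x,r,\theta)$ so that each occurs infinitely often, and let $(a_n,\theta_n)$ be the corresponding pairs. For any sequence $\kappa_n\to\infty$, the closed span of the fields $W(a_n,\kappa_n\theta_n)$ is rich.

\section{Coupling}
\label{s3}
From now on we work in the abstract setting and assume~(A)--(D).

\subsection{Irreducibility}
Let~$\AAA$ be the closure of $S(H)+\supp\ell$. If $I(Q)<\infty$, then $u_1\in\AAA$ holds $Q$-almost surely by~\eqref{1.5}, and so does $u_0\in\AAA$ by stationarity.

\begin{lemma}\label{l3.1}
For any compact set $\KK\subset\AAA$ and any $R,\delta>0$, there are $p,R'>0$ such that
$$
\IP_u\bigl\{\|u_1\|\le R',\ \|u_2-\hat u\|<\delta\bigr\}\ge p\quad\mbox{for $u\in B_H(R)$, $\hat u\in\KK$}.
$$
\end{lemma}

\begin{proof}
Consider the vectors~$v$ such that $S(u+v)\in\overline{S(u+E)}$ for every $u\in H$. They form a closed set which contains~$E$ and all generated vectors. This set is stable under addition: if~$v$ and~$v'$ belong to it, then $S(u+v+v')$ is a limit of points $S(u+e+v)$ with $e\in E$, and each of these lies in $\overline{S(u+E)}$. By~(D), the set equals~$H$. Thus $S(H)\subset\overline{S(u+E)}$ for any~$u$.

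By~(C), the support of~$\ell$ is invariant under translations by~$E$. It follows that, for $\hat u\in\AAA$, the function
$$
z\mapsto\IP\bigl\{\|S(z+\eta_1)+\eta_2-\hat u\|<\delta/2\bigr\}
$$
is positive on~$H$. It is lower semicontinuous, and so it is bounded away from zero on the compact set $\overline{S(B_H(R))}$. Using a finite $\delta/2$-net in~$\KK$, we find $p>0$ such that $\IP_u\{\|u_2-\hat u\|<\delta\}\ge2p$. It remains to take~$R'$ so large that $\IP_u\{\|u_1\|>R'\}\le p$ for $u\in B_H(R)$.
\end{proof}

\subsection{Shadowing}
By~(A), there is~$C_1$ such that $\varPhi(u)+\varPhi(u')\le C_1\varPhi(u)$ for $\|u-u'\|\le1$. Suppose we are given $K\ge2$, an integer $n\ge1$ and a bounded set $\GG\subset H\times H^n$. We cut a sequence $\uu\in\HHH$ into the {\it blocks\/}
$$
z_j=(u_{jn},\eeta_j),\qquad\eeta_j=(\eta_{jn+1},\dots,\eta_{(j+1)n}),\quad j\ge0,
$$
and put
$$
X_j=-Kn\quad\mbox{if $z_j\in\GG$},\qquad X_j=C_1\sum_{k=jn}^{(j+1)n}\varPhi(u_k)\quad\mbox{if $z_j\notin\GG$}.
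$$
For $1\le J\le\infty$, let
$$
\Omega_J=\bigl\{\uu\in\HHH:X_0+\dots+X_{j-1}\le-j\mbox{ for all finite $j\le J$}\bigr\}.
$$
On~$\Omega_J$ we have $X_j\le Knj$ for $j<J$. Since~$\GG$ is bounded, this implies
\begin{equation}\label{3.1}
\varPhi(u_k)\le C(k+1)\quad\mbox{for $\uu\in\Omega_J$, $k\le Jn$},
\end{equation}
where~$C$ does not depend on~$J$. We say that~$\uu'$ {\it shadows\/} $\uu\in\Omega_J$ if
$$
\|u_k'-u_k\|\le e^{-k/n}\quad\mbox{for $k\le Jn$}.
$$

\begin{proposition}\label{p3.2}
Let $I(Q)<\infty$, $K\ge2$ and $\e>0$. Then there are an integer~$n$ and a bounded open set~$\GG$, with $Q\{z_0\in\GG\}>1-\e$, having the following property. For any $R>0$ there are $p,R'>0$ such that
\begin{equation}\label{3.2}
\IP_{u'}\bigl\{\|u_1\|\le R',\ \tau^2\uu\in B'\bigr\}\ge p\,\IP_\sigma(B)
\end{equation}
whenever $u'\in B_H(R)$, $\sigma\in\PP(H)$, $1\le J\le\infty$, and $B\subset\Omega_J$ and~$B'$ are Borel sets such that~$B'$ contains every sequence shadowing an element of~$B$.
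\end{proposition}

\begin{proof}
{\it Step~1: Local shifts\/}.
By Theorem~\ref{t1.4}, there are~$n$ and a compact set $G\subset\OO(n,K)\cap(\AAA\times H^n)$ with $Q\{z_0\in G\}>1-\e$. Let $\rho_n$ be the product of~$n$ copies of~$\rho$, which corresponds to the measure~$\ell^n$ on~$H^n$. By~\eqref{1.9}, the continuity of the derivatives and~(C), we can cover~$G$ by finitely many open balls~$U_i$ and find operators~$\sR_i$ such that, for $(u,\eeta)\in U_i$ and $\|v\|\le2\delta$,
\begin{align}
\|S_n(u+v,\eeta+\sR_iv)-S_n(u,\eeta)\|&\le e^{-Kn}\|v\|,\label{3.3}\\
\rho_n(\sR_iv,\eeta)&\ge(1+C\|v\|)^{-1},\label{3.4}
\end{align}
and the two trajectories in~\eqref{3.3} stay within a distance $C\|v\|$ at the intermediate times. Here $\delta>0$ is small, and we may decrease it without changing~$C$.

Choose Lipschitz functions $\chi_i\ge0$, vanishing outside~$U_i$, whose sum is at most~$1$ everywhere and equals~$1$ near~$G$. Let~$\GG$ be the open $\delta$-neighbourhood of~$G$. For small~$\delta$, we have $\sum_i\chi_i=1$ on~$\GG$.

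\smallskip
{\it Step~2: The coupled process\/}.
Let $\|u'-u\|\le2\delta$ and let~$\uu$ have the law~$\IP_u$. We construct a trajectory~$\uu'$ starting from~$u'$, block by block. Put $v_j=u_{jn}'-u_{jn}$. If $\|v_j\|\le2\delta e^{-j}$, we use independent auxiliary randomness to set
$$
\eeta_j'=\eeta_j+\sR_iv_j\quad\mbox{with probability $\chi_i(z_j)$}.
$$
With the remaining probability, and also if $\|v_j\|>2\delta e^{-j}$, we set $\eeta_j'=\eeta_j$.

Let us condition on the earlier blocks and omit the argument~$u_{jn}$ of~$\chi_i$. Suppose that $\|v_j\|\le2\delta e^{-j}$. For $g\ge0$ and $e=\sR_iv_j$, relations~\eqref{3.4} and~\eqref{1.3} give
$$
\int g(\eeta+e)\,\chi_i(\eeta)\,\ell^n(\dd\eeta)\le(1+C\|v_j\|)\int g(\eeta)\,\chi_i(\eeta-e)\,\ell^n(\dd\eeta).
$$
Moreover, $\chi_i(\eeta-e)\le\chi_i(\eeta)+C\|v_j\|$. Summing over~$i$ and adding the unshifted part, we see that the conditional law of~$\eeta_j'$ is at most $(1+C\delta e^{-j})\,\ell^n$. This is trivially true if $\|v_j\|>2\delta e^{-j}$. For small~$\delta$, the product of these factors is at most~$2$, and therefore
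\begin{equation}\label{3.5}
\mbox{the law of~$\uu'$ is at most~$2\,\IP_{u'}$}.
\end{equation}

{\it Step~3: Estimate of the distance\/}.
Let $\uu\in\Omega_J$. We prove by induction that, almost surely,
$$
\|v_j\|\le2\delta\exp(X_0+\dots+X_{j-1})\le2\delta e^{-j}\quad\mbox{for $j\le J$}.
$$
Suppose this holds for some $j<J$. If the $j$-th block is shifted, the claim for $j+1$ follows from~\eqref{3.3}, since $X_j\ge-Kn$; inside the block the distance is at most $2C\delta e^{-j}$. If it is not shifted, then $z_j\notin\GG$. By~\eqref{1.2}, as long as the distance is at most~$1$, it is multiplied at time~$k$ by at most $e^{C_1\varPhi(u_k)}$. Hence throughout the block it is at most
$$
e^{X_j}\|v_j\|\le2\delta\exp(X_0+\dots+X_j)\le2\delta e^{-j-1}\le1 .
$$
This proves the claim and shows that, for small~$\delta$, the sequence~$\uu'$ shadows~$\uu$. In view of~\eqref{3.5},
\begin{equation}\label{3.6}
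\IP_{u'}(B')\ge\tfrac12\,\IP_u(B)\quad\mbox{for $\|u'-u\|\le2\delta$}.
\end{equation}

{\it Step~4: Arbitrary initial points\/}.
On~$\Omega_J$ we have $X_0<0$, that is, $z_0\in\GG$. So if $\IP_u(B)>0$, then~$u$ is within~$\delta$ of the projection of~$G$ to the first factor, which is a compact subset of~$\AAA$. By Lemma~\ref{l3.1}, from any point of~$B_H(R)$ the process comes within~$2\delta$ of~$u$ in two steps, with $\|u_1\|\le R'$, with a probability bounded away from zero. The Markov property and~\eqref{3.6} give~\eqref{3.2} for $\sigma=\delta_u$. It remains to integrate in~$u$.
\end{proof}

\begin{corollary}\label{c3.3}
If $I(Q)<\infty$, then the objects in Proposition~\ref{p3.2} can be chosen so that $Q(\Omega_\infty)$ is as close to~$1$ as we wish.
\end{corollary}

\begin{proof}
The sequence $Y_j=X_j+Kn$ is stationary and non-negative, and its mean is at most $Kn\e+2C_1n\lag\varPhi,Q\rag$. The last integral is finite by Lemma~\ref{l6.1}. The maximal inequality with $a=Kn-1\ge Kn/2$ gives
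$$
Q(\Omega_\infty^c)\le2\e+4C_1K^{-1}\lag\varPhi,Q\rag .\qedhere
$$
\end{proof}

\section{Proof of Theorems~\ref{t1.1} and~\ref{t1.3}}
\label{s4}
We fix a class $\Lambda=\Lambda(\delta,M)$ and write $\zeta_k'=\frac1k\sum_{n=1}^k\delta_{\tau^n\uu}$.

\subsection{Upper bound}
The argument is classical~\cite{DV83,DZ98}. For $m\ge1$ and $g\in C_b(H^{m+1})$, put
$$
g^\sharp(\uu)=g(u_0,\dots,u_m)-\log\int_He^{g(u_0,\dots,u_{m-1},v)}P(u_{m-1},\dd v).
$$
This function is bounded and continuous. Successive conditioning gives
\begin{equation}\label{4.1}
\E_\lambda e^{k\lag g^\sharp,\zeta_k\rag}=\E_\lambda e^{k\lag g^\sharp,\zeta_k'\rag}=1 .
\end{equation}
By the variational formula for the relative entropy and Jensen's inequality,
\begin{equation}\label{4.2}
I(Q)=\sup_{m,g}\,\lag g^\sharp,Q\rag\quad\mbox{for shift-invariant~$Q$}.
\end{equation}
So~$I$ is convex and lower semicontinuous. It is good by Lemma~\ref{l6.1}(ii).

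Let~$F$ be closed and let $a<\inf_FI$. Every $Q\in\PP(\HHH)$ has a neighbourhood~$U_Q$ such that
$$
\sup_{\lambda\in\Lambda}\IP_\lambda\{\zeta_k\in U_Q\cap F\}\le e^{-ak}\quad\mbox{for large~$k$}.
$$
This is clear if $Q\notin F$. If~$Q$ is not shift-invariant, it holds because $\zeta_k$ and its shift~$\zeta_k'$ differ by at most~$2/k$ in total variation. In the remaining case we choose~$g$ with $\lag g^\sharp,Q\rag>a$ and use~\eqref{4.1} and Chebyshev's inequality.

By Lemma~\ref{l6.1}(i), there is a compact set in~$\PP(\HHH)$ outside which~$\zeta_k'$ lies with probability at most~$Ce^{-ak}$. Cover it by finitely many sets~$U_Q$. If~$k$ is large and~$\zeta_k'$ belongs to the compact set, then~$\zeta_k$ belongs to their union. This proves~\eqref{1.6}.

\subsection{Lower bound}
We consider continuous functions $F:\HHH\to\R^d$ that depend only on $u_0,\dots,u_l$, for some~$l$, and satisfy
\begin{equation}\label{4.3}
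|F(\uu)|\le C\varPhi(u_0),\qquad|F(\uu)-F(\vv)|\le C\varPhi(u_0)\max_{i\le l}\|u_i-v_i\|,
\end{equation}
the second inequality being required when the maximum is at most~$1$. If~$\uu'$ shadows $\uu\in\Omega_J$, then~\eqref{3.1} and~(A) give
\begin{equation}\label{4.4}
\sum_{k=0}^{Jn-l}|F(\tau^k\uu')-F(\tau^k\uu)|\le C,\qquad\varPhi(u_k')\le C(k+1)\ \mbox{ for $k\le Jn$},
\end{equation}
with~$C$ independent of~$J$.

\begin{proposition}\label{p4.1}
If~$F$ satisfies~\eqref{4.3} and $I(Q)<\infty$, then, for any $r>0$,
$$
\liminf_{k\to\infty}\frac1k\log\inf_{\lambda\in\Lambda}\IP_\lambda\bigl\{|\lag F,\zeta_k\rag-\lag F,Q\rag|<r\bigr\}\ge-I(Q).
$$
\end{proposition}

Bounded Lipschitz functions of finitely many coordinates satisfy~\eqref{4.3} and generate the topology of~$\PP(\HHH)$. So this proposition implies~\eqref{1.7}.

\begin{proof}
{\it Step~1: Typical pieces of trajectories\/}.
Fix $\e<\min(r/5,1)$ and put $F_N=\frac1N\sum_{k=0}^{N-l}F\circ\tau^k$. Under~$Q$, these variables are uniformly integrable and their means tend to $\lag F,Q\rag$. So there is $\e'\in(0,\e)$ such that, for large~$N$, the conditional mean of~$F_N$ given any event of probability at least $1-\e'$ is within~$\e$ of $\lag F,Q\rag$.

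By Corollary~\ref{c3.3} and stationarity, we can choose~$K$, $n$, $\GG$ and then~$R$ so that, for all $N=Jn\ge l$, the event
$$
B=\Omega_J\cap\bigl\{|F_N|\le R,\ \|u_k\|\le R-1\mbox{ for $N-l\le k\le N$}\bigr\}
$$
has $Q$-probability at least $1-\e'$. Increasing~$R$, we may assume that $\lambda(B_H(R))\ge\frac12$ for $\lambda\in\Lambda$.

Partition the ball of radius~$R$ in~$\R^d$ into~$m$ Borel sets of diameter at most~$\e$, and choose a point~$y_i$ in each of them. Let~$B_i$ be the part of~$B$ on which~$F_N$ lies in the $i$-th set, and let $\pi_i=Q(B_i)/Q(B)$. For large~$N$,
\begin{equation}\label{4.5}
\Bigl|\sum_i\pi_iy_i-\lag F,Q\rag\Bigr|\le2\e .
\end{equation}
The events~$B_i$ depend only on $u_0,\dots,u_N$. If~$\sigma$ is the law of~$u_0$ under~$Q$, then~\eqref{0.4} and~\eqref{1.5} give
\begin{equation}\label{4.6}
(1-\e)\sum_i\pi_i\log\frac1{\IP_\sigma(B_i)}\le N\,I(Q)+\log(m+1).
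\end{equation}

{\it Step~2: Gluing\/}.
By~\eqref{4.4}, for large~$N$ every sequence shadowing an element of~$B_i$ belongs to the set
$$
B_i'=\bigl\{|F_N-y_i|\le2\e,\ \ \max_{N-l\le k\le N}\|u_k\|\le R,\ \ \max_{k\le N}\varPhi(u_k)\le CN\bigr\}.
$$
We say that the trajectory makes a {\it cycle of type~$i$\/} if $\|u_0\|\le R$, $\|u_1\|\le R'$ and $\tau^2\uu\in B_i'$. A cycle lasts $N+2$ steps and ends in~$B_H(R)$. By Proposition~\ref{p3.2}, its probability from any point of~$B_H(R)$ is at least $p\,\IP_\sigma(B_i)$. The sum of $F(\tau^k\uu)$ over the $N+2$ times of the cycle differs from $(N+2)y_i$ by at most $2\e N+C$. The numbers~$p$, $m$ and~$C$ do not depend on~$N$.

Fix a large~$N$ and a deterministic sequence of types with $\pi_i>0$, in which type~$i$ has asymptotic frequency~$\pi_i$. Suppose that the trajectory makes the first $\lceil k/(N+2)\rceil$ of these cycles in succession. Then, by~\eqref{4.5}, $|\lag F,\zeta_k\rag-\lag F,Q\rag|<5\e$ for large~$k$. By the Markov property and~\eqref{4.6}, the lower limit in the statement is at least
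$$
-\frac1{N+2}\Bigl(\log\frac1p+\frac{N\,I(Q)+\log(m+1)}{1-\e}\Bigr).
$$
We let $N\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{Stationary measure and proof of Corollary~\ref{c1.2}}
By definition, $I(Q)=0$ if and only if $Q=\IP_\mu$ for a stationary measure~$\mu$. The upper bound for $F=\PP(\HHH)$ shows that $\inf I=0$. Since~$I$ is good, a stationary measure exists.

For uniqueness we use asymptotic coupling; cf.~\cite{HMS11}. Let~$\mu$ be an ergodic stationary measure, and let~$B'$ be the set of sequences for which $\frac1k\sum_{n<k}\delta_{u_n}\to\mu$. Apply Corollary~\ref{c3.3} and Proposition~\ref{p3.2} with $Q=\IP_\mu$, $J=\infty$ and $B=B'\cap\Omega_\infty$. We get $\IP_u(B')>0$ for {\it every\/} $u\in H$. So there is no other ergodic stationary measure, and~$\mu$ is unique by the ergodic decomposition. Theorem~\ref{t1.1} is proved.

\smallskip
Let~$f$ be as in Corollary~\ref{c1.2}, and let $f_r=\max(-r,\min(f,r))$. Then $|f-f_r|\le\e_r\varPhi$, where $\e_r\to0$ as $r\to\infty$. By Lemma~\ref{l6.1}(i), the variables $\lag f_r,\zeta_k\rag$ are exponentially good approximations of~$\bar f_k$, uniformly in $\lambda\in\Lambda$. By Lemma~\ref{l6.1}(ii), $\lag f_r,Q\rag\to\lag f,Q\rag$ uniformly on the level sets of~$I$. Under these two conditions, the extended contraction principle~\cite[Theorem~4.2.23]{DZ98} gives the LDP with the good rate function~$J_f$. We apply it along an arbitrary sequence of initial laws $\lambda_k\in\Lambda$, which gives the uniformity. The function~$J_f$ is convex because~$I$ is. The infimum defining it is attained when finite, so it vanishes only at~$\lag f,\mu\rag$.

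\subsection{Observables of critical growth}
We now prove Theorem~\ref{t1.3}. Adding a constant, we assume that $f\ge0$. The function~$I_f$ is convex and vanishes at $\bar y=\lag f,\mu\rag$, so it is monotone on either side of~$\bar y$. It is good because $|y|\le C(1+J_f(y))$ by Lemma~\ref{l6.1}(ii).

The lower bound follows from Proposition~\ref{p4.1}, since $J_f$ and~$I_f$ have the same infimum over an open set. For the upper bound it suffices to consider the half-lines $(-\infty,y]$ with $y\le\bar y$ and $[y,\infty)$ with $y>\bar y$. The first case follows from~\eqref{1.6}, because the set $\{Q:\lag f,Q\rag\le y\}$ is closed. So let $y>\bar y$, and suppose that
$$
a:=-\limsup_{k\to\infty}\frac1k\log\IP_\mu\{\bar f_k\ge y\}<\infty .
$$
We must prove that $I_f(y)\le a$. To do so, we shall repeat the rare event periodically. Fix $\e<\min(y,\frac12)$.

\smallskip
{\it Step~1: The past of the rare event\/}.
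Let $m=\lceil\e k\rceil$ and
$$
B_k=\Bigl\{\sum_{i=m}^{m+k-1}f(u_i)\ge ky,\ \ \sum_{i=0}^{2k}\varPhi(u_i)\le Ak\Bigr\}.
$$
By stationarity and Lemma~\ref{l6.1}(i),~(iii), if~$A$ is large, then $\IP_\mu(B_k)\ge e^{-(a+\e)k}$ for infinitely many~$k$. We consider only these~$k$. The measure $\IP_\mu(\cdot\,|B_k)$ has entropy at most~$Cm$ with respect to~$\IP_\mu$. Let $Q_k=\E_\mu(\zeta_m'\,|\,B_k)$. By~\eqref{0.3}, Lemma~\ref{l6.1}(i) and~\eqref{4.1}, the numbers $\lag\PPsi,Q_k\rag$ and $\lag g^\sharp,Q_k\rag$ are bounded above, uniformly in~$k$ and~$g$. So, along a subsequence, $Q_k$ converges to a shift-invariant measure~$Q$, and $I(Q)<\infty$ by~\eqref{4.2}.

\smallskip
{\it Step~2: Choice of a starting time\/}.
Apply Proposition~\ref{p3.2} to~$Q$, with $K\e>4C_1A+4$ and $Q\{z_0\in\GG\}>\frac34$. Since~$\GG$ is open, $Q_k\{z_0\in\GG\}>\frac34$ for large~$k$. Hence, with conditional probability at least~$\frac12$ given~$B_k$, there are at least~$m/2$ times $t\in[1,m]$ for which $z_0(\tau^t\uu)\in\GG$.

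Take such a trajectory. At least $m/(2n)$ of these times are congruent modulo~$n$ to the same $s\in[1,n]$. Let~$J_0$ be the least integer with $s+J_0n\ge m+k$. For large~$k$ we have $s+J_0n\le2k$. Define the~$X_j$ for the sequence~$\tau^s\uu$, and put
$$
Z_j=X_0+\dots+X_{j-1}+j,\quad0\le j\le J_0 .
$$
If $s+jn>m$, then
$$
Z_j\le-Km/2+2C_1Ak+2k<0=Z_0 .
$$
So the maximum of~$Z_j$ is attained at an index~$j_0$ with $t:=s+j_0n\le m$. This means that $\tau^t\uu\in\Omega_J$ for $J=J_0-j_0$. The interval $[t,t+Jn)$ contains $[m,m+k)$.

There are~$m$ possible values of~$t$, and~$t$ determines~$J$. By stationarity, there is therefore a non-random~$J$, with $k\le Jn\le m+k+n$, such that
$$
\IP_\mu(B)\ge\frac{e^{-(a+\e)k}}{2m},\qquad B=\Omega_J\cap\Bigl\{\sum_{i<Jn}f(u_i)\ge ky\Bigr\}.
$$

{\it Step~3: Repetition\/}.
By~\eqref{4.4}, a sequence shadowing an element of~$B$ satisfies $\sum_{i<Jn}f(u_i)\ge ky-C$ and $\varPhi(u_i)\le Ck$ for $i\le Jn$. By~\eqref{6.1}, a trajectory starting from a point with $\varPhi\le Ck$ lies in a fixed ball~$B_H(R)$ after $O(\log k)$ steps, with probability at least~$\frac12$. Combining this with~\eqref{3.2}, and fixing a large~$k$, we find an integer $N\in[k,(1+2\e)k]$ and a number $r>0$ such that
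$$
\inf_{u\in B_H(R)}\IP_u\Bigl\{\sum_{i<N}\min(f(u_i),r)\ge k(y-\e),\ \ u_N\in B_H(R)\Bigr\}\ge e^{-(a+2\e)k}.
$$
We iterate this inequality by the Markov property and apply~\eqref{1.6} to the closed set
$$
\bigl\{Q':\lag\min(f,r),Q'\rag\ge y_\e\bigr\},\qquad y_\e=\frac{y-\e}{1+2\e}.
$$
This gives a measure~$Q'$ with $I(Q')\le a+2\e$ and $\lag f,Q'\rag\ge y_\e$. For small~$\e$ we have $y_\e>\bar y$, so $I_f(y_\e)\le a+2\e$ by monotonicity. Letting $\e\to0$, we obtain $I_f(y)\le a$.

\smallskip
Finally, by Chebyshev's inequality and the Borel--Cantelli lemma, for $\mu$-almost every~$u$ and every rational~$y$ we have $\IP_u\{\bar f_k\ge y\}\le k^2\,\IP_\mu\{\bar f_k\ge y\}$ for large~$k$. Approximating a real $y>\bar y$ by rationals from below, we obtain the upper bound under~$\IP_u$. Theorem~\ref{t1.3} is proved.

\section{Stabilisation along processes of finite entropy}
\label{s5}
We fix~$Q$ with $I(Q)<\infty$ and write $A_j=\DD S(u_j)$. Recall that $\lag\varPhi,Q\rag<\infty$. The sets defined below by existential conditions are projections of Borel sets, and hence universally measurable.

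\subsection{Singular trajectories}
For $a>0$ and $N\ge2$, let $\Sigma(N,a)$ be the set of $\uu\in\HHH$ for which there are $\phi_0,\dots,\phi_N\in H$ such that
\begin{equation}\label{5.1}
\phi_j=A_j^*\phi_{j+1}\ \ (j<N),\qquad\|\phi_0\|=1,\qquad\phi_0\perp E,\qquad\|\phi_j\|\le e^{aj}.
\end{equation}

\begin{proposition}\label{p5.1}
For any $a>0$, we have $Q(\Sigma(N,a))\to0$ as $N\to\infty$.
\end{proposition}

We use the following part of Ruelle's multiplicative ergodic theorem~\cite[Section~2]{Rue82}. Let $(A_j)$ be a stationary sequence of compact operators in~$H$ such that $\log^+\|A_0\|$ is integrable. Then almost surely, for any $\beta\in\R$, the vectors~$v$ satisfying
$$
\limsup_{j\to\infty}j^{-1}\log\|A_j\cdots A_1v\|<-\beta
$$
form a closed subspace of finite codimension.

\begin{proof}[Proof of Proposition~\ref{p5.1}]
{\it Step~1: Tame trajectories\/}.
Fix $\e>0$, and take $\gamma\ge1$ with $I(Q)\le\e\gamma$. Choose a compact set $\KK\subset H$ and, by the maximal inequality, a number~$A$ such that each of the conditions
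\begin{equation}\label{5.2}
u_0\in\KK,\qquad\quad\sum_{i=0}^j\varPhi(u_i)\le A(j+1)\ \mbox{ for $0\le j\le N$}
\end{equation}
holds with $Q$-probability at least $1-\e$, whatever~$N$. Put $\beta=2a+4A+\gamma$ and $T_j=A_{j-1}\cdots A_1$, so that~$T_1$ is the identity. By Ruelle's theorem and the uniform boundedness principle, there are~$d$ and~$M$, independent of~$N$, such that with $Q$-probability at least $1-\e$ there is a closed subspace $Y\subset H$ satisfying
\begin{equation}\label{5.3}
\operatorname{codim}Y\le d,\qquad\|T_jv\|\le Me^{-\beta j}\|v\|\quad\mbox{for $v\in Y$, $1\le j\le N$}.
\end{equation}
Let~$\Gamma_N$ be the set of $\uu\in\Sigma(N,a)$ for which~\eqref{5.2} and~\eqref{5.3} hold.

\smallskip
{\it Step~2: Comparison of two trajectories\/}.
Let $\uu,\uu'\in\Gamma_N$ have the same kicks $\eta_1,\dots,\eta_N$. We take the vectors~$\phi_j$ from~$\uu$ and the subspace~$Y'$ from~$\uu'$; primes mark the objects attached to~$\uu'$. Summing the increments of $j\mapsto\lag\phi_j,T_j'v\rag$, we get
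$$
\lag\phi_1,v\rag=\lag\phi_N,T_N'v\rag-\sum_{j=1}^{N-1}\bigl\lag\phi_{j+1},(A_j'-A_j)T_j'v\bigr\rag .
$$
By~\eqref{1.2} and~\eqref{5.2}, we have $\|A_j'-A_j\|\le e^{2A(j+1)}\|u_1'-u_1\|$ for $j\ge1$. The choice of~$\beta$ gives $e^{(a+2A)(j+1)-\beta j}\le e^{-j}$. Hence
$$
|\lag\phi_1,v\rag|\le M\bigl(\|S(u_0')-S(u_0)\|+e^{-\gamma N}\bigr)\|v\|\quad\mbox{for $v\in Y'$}.
$$
Let $w'\in E$ be such that $A_0'w'\in Y'$. Since $\lag\phi_1,A_0w'\rag=\lag\phi_0,w'\rag=0$, we obtain
\begin{equation}\label{5.4}
\bigl|\bigl\lag\phi_1,(A_0'-A_0)w'\bigr\rag\bigr|\le M\bigl(\|S(u_0')-S(u_0)\|+e^{-\gamma N}\bigr)\|A_0'w'\| .
\end{equation}

{\it Step~3: Directions in which the second derivative dominates\/}.
Let~$\CC$ be the set of pairs $(u,\phi)\in\KK\times B_H(e^a)$ such that $\DD S(u)^*\phi$ is a unit vector orthogonal to~$E$. We give the ball the weak topology. Since the operators $\DD S(u)$ are compact and depend continuously on~$u$, the set~$\CC$ is compact.

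Fix $(u,\phi)\in\CC$, and put $b(w,w')=\lag\phi,\DD^2S(u)[w,w']\rag$. By~(D), there is a generated vector~$v$ such that $c_0:=2\lag\phi,\DD S(u)v\rag\ne0$. For the corresponding sequence in~\eqref{1.4}, we have
$$
b(w_n,w_n)\to c_0,\qquad b(w_n,w_m)\to0\ \mbox{ for fixed~$m$},\qquad\DD S(u)w_n\to0 .
$$
So we can pick $d+1$ terms of the sequence, one after another, for which the matrix of~$b$ is arbitrarily close to~$c_0$ times the identity and whose images under $\DD S(u)$ are arbitrarily small. Their span $X\subset E_0$ has dimension $d+1$, and
$$
|b(w,w)|>M\|\DD S(u)w\|^2\quad\mbox{for non-zero $w\in X$}.
$$
This property is open in $(u,\phi)$. By compactness, there are $c>0$ and finitely many subspaces $X_i\subset E_0$ of dimension $d+1$ such that, for every $(u,\phi)\in\CC$, some index~$i$ satisfies
\begin{equation}\label{5.5}
\bigl|\lag\phi,\DD^2S(u)[w,w]\rag\bigr|\ge M\|\DD S(u)w\|^2+2c\quad\mbox{for all unit $w\in X_i$}.
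\end{equation}
Since $S\in C^2$ and~$\KK$ is compact, Taylor's formula gives $s_0>0$ with the following property. If~\eqref{5.5} holds, $w,w'\in X_i$ are unit vectors with $\|w-w'\|\le s_0$, and $u'=u+sw$ with $|s|\le s_0$, then
\begin{equation}\label{5.6}
\bigl|\bigl\lag\phi,(\DD S(u')-\DD S(u))w'\bigr\rag\bigr|\ge M\|S(u')-S(u)\|\,\|\DD S(u')w'\|+c|s| .
\end{equation}
Decreasing~$s_0$, we also assume that $\rho(sw,\eta)\ge\frac12$ for all these~$s$ and~$w$ and all~$\eta$ in the compact set $\KK-S(\KK)$. None of these objects depends on~$N$.

\smallskip
{\it Step~4: The set~$\Gamma_N$ is thin\/}.
Choose a finite $s_0$-net in the unit sphere of each~$X_i$. Let~$w$ be a point of the $i$-th net. We say that $\uu\in\Gamma_N$ has {\it type\/} $(i,w)$ if the vectors~$\phi_j$ and the subspace~$Y$ can be chosen so that
\begin{itemize}
\item inequality~\eqref{5.5} holds for $(u_0,\phi_1)$ and the index~$i$;
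\item there is a unit vector $w'\in X_i$ with $A_0w'\in Y$ and $\|w'-w\|\le s_0$.
\end{itemize}
Since $(u_0,\phi_1)\in\CC$ and $\dim X_i>d$, every element of~$\Gamma_N$ has at least one type. The number of types is finite and independent of~$N$.

Let $\uu,\uu'$ have the same type $(i,w)$ and the same kicks $\eta_1,\dots,\eta_N$, and let $u_0'=u_0+sw$ with $|s|\le s_0$. We compare~\eqref{5.4} with~\eqref{5.6}, taking~$\phi_1$ from~$\uu$ and~$w'$ from~$\uu'$. This gives $c|s|\le Me^{2A}e^{-\gamma N}$, so that
\begin{equation}\label{5.7}
|s|<s_N:=2c^{-1}Me^{2A}e^{-\gamma N}.
\end{equation}

{\it Step~5: Estimate of the probability\/}.
Fix a type $(i,w)$, a point $u_0\in\KK$ and kicks $\eta_2,\dots,\eta_{N+1}$. Let~$B$ be the set of values of~$\eta_1$ for which~$\tau\uu$ has this type. Then $B\subset\KK-S(\KK)$. By~\eqref{5.7}, the translates $B+js_Nw$ with integers $0\le j\le s_0/s_N$ are pairwise disjoint. By~\eqref{1.3}, each of them has $\ell$-measure at least $\frac12\ell(B)$. Hence $\ell(B)\le2s_N/s_0$.

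Summing over the types and integrating, we see that the event
$$
\Gamma=\{u_0\in\KK,\ \tau\uu\in\Gamma_N\}
$$
satisfies $\IP_\sigma(\Gamma)\le Ce^{-\gamma N}$ for every $\sigma\in\PP(H)$, with~$C$ independent of~$N$. This event depends only on $u_0,\dots,u_{N+1}$. By~\eqref{0.4} and~\eqref{1.5}, for large~$N$,
$$
Q(\Gamma)\le\frac{(N+1)I(Q)+\log2}{\gamma N-\log C}.
$$
The right-hand side tends to $I(Q)/\gamma\le\e$. By stationarity, $Q(\Sigma(N,a))\le Q(\Gamma)+4\e$. Since~$\e$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t1.4}}
{\it Step~1: Duality\/}.
Suppose that $(u_0,\eta_1,\dots,\eta_n)\notin\OO(n,K)$. Put
$$
T=\DD_uS_n=A_{n-1}\cdots A_0,
$$
and let~$\mathsf P$ be the orthogonal projection to the closure of $\DD_\eeta S_n(E_0^n)$. The operator~$\mathsf PT$ is compact and takes values in this closure. So it is a norm limit of operators $-\DD_\eeta S_n\,\sR$, with~$\sR$ of finite rank and with range in~$E_0^n$. Therefore $\|T-\mathsf PT\|\ge e^{-Kn}$.

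It follows that there is a unit vector~$\phi_n$ with $\mathsf P\phi_n=0$ and $\|T^*\phi_n\|\ge e^{-(K+1)n}$. Define $\phi_k=A_k^*\phi_{k+1}$ for $k<n$. The derivative of~$S_n$ in~$\eta_k$ is $A_{n-1}\cdots A_k$. Hence
$$
\phi_k\perp E\ \mbox{ for $1\le k\le n$},\qquad\|\phi_0\|\ge e^{-(K+1)n}.
$$

{\it Step~2: Counting singular times\/}.
We argue as in Pliss's lemma~\cite{Pli72}. The numbers
$$
x_k=\log\frac{\|\phi_{k+1}\|}{\|\phi_k\|}+2\varPhi(u_k),\quad0\le k<n,
$$
are non-negative. Fix $\e>0$. By Chebyshev's inequality, there is~$A$, independent of~$n$, such that
$$
(K+1)n+2\sum_{k<n}\varPhi(u_k)\le An
$$
with $Q$-probability at least $1-\e$. On this event, $\sum_kx_k\le An$.

Put $a=4A$. Call~$k$ {\it bad\/} if $x_k+\dots+x_{k+j-1}>aj$ for some $j\in[1,n-k]$. Proceeding from left to right, we cover the bad indices by disjoint intervals on which the mean of~$x_k$ exceeds~$a$. So there are at most~$n/4$ bad indices.

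If $k\in[1,n-N]$ is not bad, then the vectors $\phi_{k+j}/\|\phi_k\|$, $0\le j\le N$, satisfy~\eqref{5.1} for the sequence~$\tau^k\uu$. For $n\ge4N$, we thus have $\tau^k\uu\in\Sigma(N,a)$ for at least~$n/2$ values of $k\in[1,n]$. By stationarity and Chebyshev's inequality,
$$
Q\bigl\{(u_0,\eta_1,\dots,\eta_n)\notin\OO(n,K)\bigr\}\le\e+2\,Q(\Sigma(N,a))\quad\mbox{for $n\ge4N$}.
$$
It remains to apply Proposition~\ref{p5.1}.\qed

\section{Appendix}
\label{s6}
\subsection{A priori estimates}
Iteration of~(A) shows that every sequence $\uu\in\HHH$ satisfies
\begin{equation}\label{6.1}
\varPhi(u_k)\le q^k\varPhi(u_0)+C\sum_{i=1}^kq^{k-i}\varPhi(\eta_i).
\end{equation}

\begin{lemma}\label{l6.1}
Under~{\rm(A)--(C)}, there is a function $\PPsi:\HHH\to[0,\infty]$ with compact level sets such that the following holds.
\begin{itemize}
\item[\rm(i)]
For any $\delta,M>0$ there are $\varkappa,C>0$ such that, for $\lambda\in\Lambda(\delta,M)$ and $k\ge1$,
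$$
\E_\lambda\exp\Bigl(\varkappa\sum_{n=0}^k\varPhi(u_n)+\varkappa\sum_{n=1}^k\PPsi(\tau^n\uu)\Bigr)\le Ce^{Ck}.
$$
\item[\rm(ii)]
We have $\lag\varPhi+\PPsi,Q\rag\le C(1+I(Q))$ for any $Q\in\PP(\HHH)$.
\item[\rm(iii)]
Any stationary measure belongs to $\Lambda(\delta,M)$ for some $\delta,M>0$.
\end{itemize}
\end{lemma}

By Prokhorov's theorem, the sets $\{Q:\lag\PPsi,Q\rag\le a\}$ are compact in~$\PP(\HHH)$.

\begin{proof}
Choose increasing compact sets $K_j\subset H$ with $\ell(K_j^c)\le e^{-2j}$. Let $\Theta(\eta)$ be the number of $j\ge1$ for which $\eta\notin K_j$; then $\lag e^\Theta,\ell\rag<\infty$. Let $\Psi(u)$ be the number of $j\ge1$ for which~$u$ is outside the compact set $\overline{S(\{\varPhi\le j\})}+K_j$. The functions~$\Psi$ and $\PPsi(\uu)=\sum_{j\ge0}2^{-j}\Psi(u_j)$ have compact level sets, and
\begin{equation}\label{6.2}
\Psi(u_k)\le\varPhi(u_{k-1})+\Theta(\eta_k).
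\end{equation}

By~\eqref{6.1} and~\eqref{6.2}, the total of the two sums in~(i) is at most
$$
C\varPhi(u_0)+\sum_{i\ge1}c_i\,(\varPhi+\Theta)(\eta_i),\qquad0\le c_i\le C,\quad\sum_ic_i\le Ck .
$$
Independence and Jensen's inequality give~(i).

If $I(Q)<\infty$, then the law of~$\eta_1$ under~$Q$ has entropy at most~$I(Q)$ with respect to~$\ell$. By~\eqref{0.3}, the mean of $(\varPhi+\Theta)(\eta_1)$ is at most $C(1+I(Q))$. Now truncate~\eqref{6.1} at a level~$r$, take the mean, use stationarity, and let $k\to\infty$ and then $r\to\infty$. This bounds $\lag\varPhi,Q\rag$, and~\eqref{6.2} gives~(ii).

For small~$\delta$, inequality~\eqref{6.1} gives $\E_ue^{\delta\varPhi(u_k)}\le Ce^{\delta q^k\varPhi(u)}$. The same truncation proves~(iii).
\end{proof}

\subsection{A perturbed Navier--Stokes system}
On the time interval $[0,1]$, we introduce the spaces
$$
\XX=C(H)\cap L^2(V),\qquad\YY=L^2(V')+L^1(H),\qquad\ZZ=L^2(H\cap L^\infty),
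$$
and consider the problem
\begin{equation}\label{6.3}
\dot r+\nu Lr+B(r,r)+B(y,r)+B(r,y)=g,\qquad r(0)=u .
\end{equation}

\begin{lemma}\label{l6.2}
For $(u,y,g)\in H\times\ZZ\times\YY$, problem~\eqref{6.3} has a unique solution $r=\RR(u,y,g)\in\XX$, and
$$
\|r\|_\XX\le C\bigl(\|u\|+\|g\|_\YY\bigr)\exp\bigl(C\|y\|_\ZZ^2\bigr).
$$
The mapping~$\RR$ is smooth, and its derivatives of orders one to three are bounded by $\exp\bigl(C(1+\|r\|_\XX^2+\|y\|_\ZZ^2)\bigr)$. The same holds on subintervals of~$[0,1]$. Moreover, if $u^n\rightharpoonup u$ in~$H$, then $S_t(u^n)\to S_t(u)$ in~$H$, uniformly in $t\in[\frac12,1]$.
\end{lemma}

\begin{proof}
The argument is the usual one; cf.~\cite[Chapter~2]{KS12}. We have
$$
\|B(r,r')\|_{V'}\le C\|r\|_{L^4}\|r'\|_{L^4},\qquad\|B(y,r)\|_{V'}+\|B(r,y)\|_{V'}\le C\|y\|_{L^\infty}\|r\| .
$$
By Ladyzhenskaya's inequality, these terms define bounded bilinear mappings from $\XX\times\XX$ and $\ZZ\times\XX$ to~$\YY$. Since $\lag B(r,r),r\rag=0$, the energy inequality and Gronwall's lemma give the bound for~$r$. Existence follows by Galerkin approximation.

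The linearised equation is
$$
\dot v+\nu Lv+B(r+y,v)+B(v,r+y)=g'.
$$
Using also the inequality $|\lag B(v,r),v\rag|\le C\|r\|_V\|v\|\,\|v\|_V$, we see that it is uniquely solvable and that
$$
\|v\|_\XX\le C\bigl(\|v(0)\|+\|g'\|_\YY\bigr)\exp\bigl(C(\|r\|_\XX^2+\|y\|_\ZZ^2)\bigr).
$$
The same estimate for the difference of two solutions gives uniqueness. Smoothness follows from the implicit function theorem. Each derivative of~$\RR$ solves the linearised equation, with a source that is bilinear in~$r$, $y$ and their derivatives. This gives the bounds for the derivatives.

Finally, let $u^n\rightharpoonup u$. By the Aubin--Lions lemma and uniqueness, $S_t(u^n)\to S_t(u)$ in $L^2(0,1;H)$. So any subsequence has a further subsequence converging in~$H$ at some time $t_0<\frac12$. The Lipschitz dependence on the initial state gives uniform convergence on $[t_0,1]$.
\end{proof}

\subsection{Discs and annuli}
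\begin{lemma}\label{l6.3}
Let~$D$ be the disc $\{|x|<r_1\}$ or the annulus $\{r_0<|x|<r_1\}$. For large~$n$, the $n$-th shell in~\eqref{0.2} contains an eigenfunction that is not orthogonal to~$x^\perp$.
\end{lemma}

In these domains the rigid motions belonging to~$H$ are the multiples of~$x^\perp$. So the lemma completes the proof of Proposition~\ref{p2.4}.

\begin{proof}
For the disc we put $r_0=0$. On the fields $g(r)\,x^\perp/r$, where $r=|x|$, the Stokes operator acts as $-g''-g'/r+g/r^2$, with Dirichlet conditions. Let~$g_k$ and~$\beta_k$ be the eigenfunctions and eigenvalues of this Sturm--Liouville problem. Since $\sqrt{\beta_k}=\pi k/(r_1-r_0)+O(1)$, the $n$-th shell contains two consecutive values~$\sqrt{\beta_k}$ when~$n$ is large.

The scalar product of the $k$-th field with~$x^\perp$ is $2\pi\int g_kr^2\,\dd r$. Integration by parts gives
$$
\beta_k\int_{r_0}^{r_1}g_kr^2\,\dd r=r_0^2\,g_k'(r_0)-r_1^2\,g_k'(r_1).
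$$
For the disc, this is non-zero for every~$k$. For the annulus, it is non-zero whenever~$g_k$ has an even number of interior zeros, because the two derivatives then have opposite signs. By Sturm's theorem, this happens for every other~$k$.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{JNPS21}

\bibitem[AS05]{AS05}
A.~Agrachev and A.~Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. \textbf{7} (2005), 108--152.

\bibitem[BP08]{BP08}
J.~Bourgain and N.~Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.

\bibitem[CP25]{CP25}
M.~Coiculescu and S.~Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem[CX25]{CX25}
Y.~Chen and S.~Xiang, \emph{Donsker--Varadhan large deviation principle for locally damped and randomly forced NLS equations}, arXiv:2510.24119.

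\bibitem[DV83]{DV83}
M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, IV}, Comm. Pure Appl. Math. \textbf{36} (1983), 183--212.

\bibitem[DZ98]{DZ98}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, New York, 1998.

\bibitem[EH01]{EH01}
J.-P. Eckmann and M.~Hairer, \emph{Uniqueness of the invariant measure for a stochastic PDE driven by degenerate noise}, Comm. Math. Phys. \textbf{219} (2001), 523--565.

\bibitem[Gou07]{Gou07}
M.~Gourcy, \emph{A large deviation principle for 2D stochastic Navier--Stokes equation}, Stochastic Process. Appl. \textbf{117} (2007), 904--927.

\bibitem[HM06]{HM06}
M.~Hairer and J.~C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. (2) \textbf{164} (2006), 993--1032.

\bibitem[HMS11]{HMS11}
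M.~Hairer, J.~C. Mattingly, and M.~Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem[JNPS15]{JNPS15}
V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, \emph{Large deviations from a stationary measure for a class of dissipative PDEs with random kicks}, Comm. Pure Appl. Math. \textbf{68} (2015), 2108--2143.

\bibitem[JNPS18]{JNPS18}
V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, \emph{Large deviations and mixing for dissipative PDEs with unbounded random kicks}, Nonlinearity \textbf{31} (2018), 540--596; arXiv:1410.6188.

\bibitem[JNPS21]{JNPS21}
V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, \emph{Large deviations and entropy production in viscous fluid flows}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1675--1725.

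\bibitem[KNS20]{KNS20}
S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

\bibitem[KS12]{KS12}
S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, Cambridge, 2012.

\bibitem[LLL26]{LLL26}
Z.~Lian, R.~Liu, and K.~Lu, \emph{Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075.

\bibitem[M\'et78]{Met78}
G.~M\'etivier, \emph{Valeurs propres d'op\'erateurs d\'efinis par la restriction de syst\`emes variationnels \`a des sous-espaces}, J. Math. Pures Appl. \textbf{57} (1978), 133--156.

\bibitem[Ner19]{Ner19}
V.~Nersesyan, \emph{Large deviations for the Navier--Stokes equations driven by a white-in-time noise}, Ann. H. Lebesgue \textbf{2} (2019), 481--513.

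\bibitem[NPX23]{NPX23}
V.~Nersesyan, X.~Peng, and L.~Xu, \emph{Large deviations principle via Malliavin calculus for the Navier--Stokes system driven by a degenerate white-in-time noise}, J. Differential Equations \textbf{362} (2023), 230--249.

\bibitem[Pal25]{Pal25}
S.~Palasek, \emph{Arbitrary norm growth in the 3D Navier--Stokes equations}, arXiv:2509.18595.

\bibitem[Pli72]{Pli72}
V.~A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem[Rue82]{Rue82}
D.~Ruelle, \emph{Characteristic exponents and invariant manifolds in Hilbert space}, Ann. of Math. (2) \textbf{115} (1982), 243--290.

\bibitem[RX11]{RX11}
M.~Romito and L.~Xu, \emph{Ergodicity of the 3D stochastic Navier--Stokes equations driven by mildly degenerate noise}, Stochastic Process. Appl. \textbf{121} (2011), 673--700.

\bibitem[Shi15]{Shi15}
A.~Shirikyan, \emph{Control and mixing for 2D Navier--Stokes equations with space-time localised noise}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 253--280.

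\bibitem[Zha25]{Zha25}
M.~Zhao, \emph{Level-3 large deviations for the white-forced 2D Navier--Stokes system in a bounded domain}, arXiv:2506.14119.

\end{thebibliography}

\end{document}
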